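\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Convergence and summability of thermal states\\ with quadratic interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Fredenhagen--Lindner series for the thermal state of a real Klein--Gordon field with a stationary quadratic interaction, which may depend on position and contain derivatives.
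For every stable interaction, every temperature and every switching function we prove that the series is Borel summable, on all Wick polynomials, to the KMS state of the perturbed theory.
Ordinary convergence is governed by the largest factor $\rho$ by which the switching multiplies the energy of a classical solution: it holds for $\rho<2$ and fails for $\rho>2$.
For a mass shift $m^2\to m^2+\lambda m_0^2$, the series summed by Drago in the limit of slow switching converges if and only if $\lambda m_0^2\le 3m^2$.
For a massless field we show that the correct state is obtained by summing the series before removing the space cut-off.
\end{abstract}

\section{Introduction}
In algebraic quantum field theory, observables and states are constructed in two separate steps.
For interacting models the first step is carried out in perturbation theory, by means of the quantum M\o ller operator \cite{BrFr00,HoWa01}.
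The second is sensitive to the behaviour of the interaction at large distances.
For thermal equilibrium it was taken by Fredenhagen and Lindner \cite{FrLi14}, who adapted Araki's perturbation theory of KMS states \cite{Ar73}.
The interaction is switched on by a function $\chi$ of time and is cut off in space by a function $h$.
The state is then a series in the generator $K$ of the cocycle which relates the free and the interacting dynamics.
For a massive field each term has a limit as $h\to1$, and the resulting formal power series does not depend on $\chi$.

Quadratic interactions are the natural place to ask whether this series has a sum, because the expected answer is known.
Drago \cite{Dr19} considered the mass shift $m^2\to m^2+\lambda m_0^2$ with $m>0$.
Following \cite{DrHaPi17}, he replaced the quantum M\o ller operator by the exact classical one, so that each term becomes a function of $\lambda$.
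He computed each term of the two-point function in the limit of infinitely slow switching, and recognized a Taylor series of the Bose--Einstein factor of the new mass.
The range of convergence is not discussed there, derivative couplings are excluded, and for $m=0$ the terms are found to be infrared divergent.

Several related results have appeared since.
The series of \cite{FrLi14} was expanded in Matsubara frequencies in \cite{BrDrPi20}.
For Dirac fields in external potentials the construction was made non-perturbative in \cite{BrFrPi25}; there $K$ comes from a bounded one-particle operator and the thermal factors are bounded.
For bosons, Pistolesi \cite{Pi26} obtained convergent expansions of perturbed quasi-free KMS states and of their relative entropy under boundedness and Hilbert--Schmidt assumptions.
For a mass perturbation he verifies these assumptions at compact support and small coupling.
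Radii of convergence for the ground states of some quadratic Hamiltonians were found in \cite{IIMS26}.

In this paper we treat the series of \cite{Dr19} for general stationary quadratic interactions, with no smallness assumption and no limit in $\chi$.
Theorem \ref{main} shows that it is Borel summable to the correct KMS state whenever the perturbed theory is stable.
It also gives the sharp condition for ordinary convergence: \emph{switching on the interaction must less than double the energy of classical solutions}.
This condition does not involve the temperature.
It shows that the main theorem of \cite{Dr19}, read as a statement about a convergent series at a numerical value of $\lambda$, requires $\lambda m_0^2\le3m^2$.
Beyond this value it remains true in the sense of Borel.
Its reading as an identity of formal power series is not affected.

The starting point is that $K$ is the work done on the field during the switching; a fermionic counterpart of this identity appears in \cite{BrFrPi25}.
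The series then becomes a sum of geometric series, one for each Matsubara frequency.
Wick polynomials are controlled through Taylor's decoupling of hyperbolic systems \cite{Ta75}, a known tool for Hadamard states \cite{GOW17}, combined with a parabolic estimate in imaginary time.
For the divergence we use the zero Matsubara frequency and, at high momenta, the energy--entropy inequality of Roepstorff, Araki and Sewell \cite{BrRo97}.

Section \ref{setting} fixes the setting.
Section \ref{result} states and proves the main theorem.
Section \ref{adiabatic} deals with the removal of the cut-offs, the massless case and the mass shift.

\section{Brief account of the setting}\label{setting}
\subsection{Free theory}
Points of Minkowski spacetime $M$ are written $x=(t,\bx)\in\R\times\R^3$.
We fix $m\ge0$, $\beta\in(0,\infty)$ and a time $t_0<0$, and we put $\epsilon:=(-\Delta+m^2)^{1/2}$.
Let $\omega_\beta$ be the thermal two-point function of the free field.
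We denote by $\cA$ the algebra of polynomial, compactly supported, microcausal functionals, with the product $\star$ defined by $\omega_\beta$ \cite{BrFr00,FrLi14}.
It contains all Wick polynomials, and the free KMS state is $\Omega_\beta(A)=A(0)$.

Let $\cH^s:=H^s(\R^3,\mathbb C^2)$, with norm $\|\cdot\|_s$, and $\cH:=\cH^0$.
Scalar products are antilinear in the first entry.
We represent Cauchy data $(\phi,\pi)$ by $y=(\epsilon\phi,\pi)$, so that the free energy of a real solution is $\frac12\|y\|^2$.
The free equation reads $\dot y=-iDy$, where
\[
D:=\epsilon\sigma,\qquad \sigma:=\begin{pmatrix}0&i\\-i&0\end{pmatrix}.
\]
The operator $D$ is self-adjoint and injective.
The vectors $e_\pm:=2^{-1/2}(1,\mp i)$ satisfy $\sigma e_\pm=\pm e_\pm$, and we set $\Pi_\pm:=\frac12(1\pm\sigma)$.

The free solution with data $y$ at time $t_0$ is $\phi(x)=\la\eta_x,y\ra$, where $\eta_x:=e^{i(t-t_0)D}(\epsilon^{-1}\delta_\bx,0)$.
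Each derivative of $x\mapsto\eta_x$ is continuous and bounded in some $\cH^{-s}$.
This holds for $m=0$ too, since $|k|^{-1}\in L^2_{\rm loc}(\R^3)$.
In these terms
\begin{equation}\label{prop}
\omega_\beta\big(x,(t'+iu,\bx')\big)=\la\eta_x,C(u)\eta_{x'}\ra,\qquad C(u):=\frac{De^{-uD}}{1-e^{-\beta D}},\qquad 0\le u\le\beta .
\end{equation}
Notice that $C(0)-C(\beta)=D$ and that the transpose of $C(u)$ is $C(\beta-u)$.

The vectors obtained by smearing $\eta_x$ with test functions form the dense subspace
\[
\cL:=\{(\epsilon^{-1}f_1,f_2)\,|\ f_1,f_2\in C_c^\infty(\R^3)\}\subset\textstyle\bigcap_s\cH^s .
\]
By the support of such a vector we mean that of $(f_1,f_2)$.
We write $Y(f)$ for the linear field associated with $f\in\cL$, which is unique up to the field equation.
Then $\Omega_\beta(Y(f)^*\star Y(g))=\la f,C(0)g\ra$.

\subsection{Interacting theory}
Let $\chi\in C^\infty(\R,\R)$ be equal to $0$ for $t\le t_0$ and to $1$ for $t\ge0$.
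We subtract from the free action the functional
\begin{equation}\label{Q}
Q\{\chi\}(\phi):=\frac12\int_M\chi(t)\big[q^{ab}(\bx)\,\partial_a\phi\,\partial_b\phi+2q^a(\bx)\,\phi\,\partial_a\phi+q(\bx)\,\phi^2\big].
\end{equation}
The coefficients are real, smooth and bounded with all their derivatives, and $q^{ab}=q^{ba}$.
They include the coupling constant and the space cut-off, if there is one.
The Lagrangian is $\frac12\la\dot\phi,\mathsf a\dot\phi\ra+\la\dot\phi,\mathsf b\phi\ra-\frac12\la\phi,\mathsf c\phi\ra$, where, with spatial indices $i,j$,
\[
\mathsf a(t)=1-\chi q^{00},\qquad \mathsf b(t)=-\chi\,(q^{0j}\partial_j+q^0),\qquad
\mathsf c(t)=\epsilon^2+\chi\,\big(-\partial_iq^{ij}\partial_j+q-(\partial_jq^j)\big).
\]

\begin{definition}
We call $Q\{\chi\}$ \emph{admissible} if $1-\chi q^{00}$ and the matrix $\delta^{ij}+\chi q^{ij}$ are uniformly positive on $M$ and if, when $m=0$, the coefficients $q^a$ and $q$ have compact support.
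We call it \emph{stable} if moreover $\mathsf c(0)\ge\delta\epsilon^2$ for some $\delta>0$.
\end{definition}
The first condition ensures hyperbolicity, and it is void when $q^{ab}=0$.
For the mass shift with $m>0$, stability means $m^2+\lambda m_0^2>0$.
All interactions below are admissible unless we say otherwise.

\subsubsection{M\o ller operator}
With $\pi=\mathsf a\dot\phi+\mathsf b\phi$, the Hamiltonian is
\begin{equation}\label{N}
\tfrac12\la\pi-\mathsf b\phi,\mathsf a^{-1}(\pi-\mathsf b\phi)\ra+\tfrac12\la\phi,\mathsf c\phi\ra=:\tfrac12\la y,N(t)y\ra .
\end{equation}
The operator $N(t)$ is real, bounded and self-adjoint (for $m=0$ by Hardy's inequality).
It equals $1$ for $t\le t_0$, and a fixed operator $N_Q$ for $t\ge0$.
In the stable case $N_Q$ has a positive lower bound.

The field equation is $\dot y=-iDN(t)y$.
Let $S(t)$ be its propagator from $t_0$ to $t$, and put $S:=S(0)$.
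Since the equation is strictly hyperbolic, $S(t)^{\pm1}$ is bounded on every $\cH^s$, and the speed of propagation is finite.
The derivative of $S(t)^{-1}DS(t)^{*-1}$ vanishes, so that
\begin{equation}\label{sympl}
SDS^*=D .
\end{equation}
The central objects of this paper are
\begin{equation}\label{B}
B:=S^*N_QS-1,\qquad \rho:=\sup\operatorname{spec}(1+B)=\sup\frac{\text{energy after the switching}}{\text{energy before the switching}} ,
\end{equation}
where the last supremum runs over the non-zero solutions of finite energy.

The space $D\cL\subset\cL$ consists of the smooth Cauchy data of compact support.
It is preserved by $S^{\pm1}$, and $N_Q$ maps it into $\cL$.
By \eqref{sympl}, $S^*\cL=\cL$.
Hence $D$ and $BD$ map $\cL$ into itself, and they enlarge supports by a bounded amount.

As in \cite{Dr19}, the M\o ller operator is treated exactly.
For quadratic interactions Bogoliubov's formula agrees with the classical M\o ller operator on linear functionals, and on quadratic ones up to a constant \cite{DrHaPi17,Dr19}.
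For $q^{ab}\ne0$ we take this as the definition.
Thus the time-zero interacting fields are $Y(S^*f)$, $f\in\cL$.
Their Wick polynomials are identified with elements of $\cA$ by the time-slice property \cite{ChFr09}.
Our statements concern all of $\cA$, so they do not depend on renormalization conditions.

\subsubsection{Interacting thermal states}
The generator $K$ is $Q\{\dot\chi\}$ evaluated on the interacting field, up to an irrelevant constant.
The state of \cite{FrLi14} is the series $\sum_{n\ge0}\Omega^{(n)}(A)$, where $\Omega^{(0)}=\Omega_\beta$ and
\begin{equation}\label{series}
\Omega^{(n)}(A):=(-1)^n\int_{0<u_1<\dots<u_n<\beta}\Omega_\beta^{\rm c}\big(A\otimes K_{iu_1}\otimes\dots\otimes K_{iu_n}\big)\,\dd u .
\end{equation}
Here $K_{iu}$ is the free translate of $K$ by the imaginary time $iu$.
The connected function $\Omega_\beta^{\rm c}$ is the sum over connected graphs whose edges are given by \eqref{prop}.
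We shall see that \eqref{series} is well defined without a space cut-off, and that for $m>0$ it is then the termwise limit $h\to1$ used in \cite{FrLi14,Dr19}.

For a bounded operator $P$ with positive lower bound we put
\[
C[P]:=P^{-1/2}\,\Theta\big(P^{1/2}DP^{1/2}\big)\,P^{-1/2},\qquad \Theta(\xi):=\frac{\xi}{1-e^{-\beta\xi}},
\]
which is a form on $\cH^1$.
In the variables $N_Q^{1/2}y$ the perturbed dynamics is generated by $N_Q^{1/2}DN_Q^{1/2}$.
Therefore the quasi-free KMS state $\Omega_{\beta,Q}$ of a stable perturbed theory is given by
\begin{equation}\label{KMS}
\Omega_{\beta,Q}\big(Y(S^*f)^*\star Y(S^*g)\big)=\la f,C[N_Q]g\ra .
\end{equation}
The right-hand side does not involve $\chi$.
For the mass shift it is the free thermal two-point function with squared mass $m^2+\lambda m_0^2$.
The state extends to $\cA$ in the usual way, because its two-point function differs from $\omega_\beta$ by a smooth kernel (Lemmas \ref{smooth} and \ref{real}).

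\section{Main result}\label{result}
\begin{theorem}\label{main}
Let $m\ge0$, $0<\beta<\infty$, and let $Q\{\chi\}$ be stable.
\begin{enumerate}
\item[(i)] For every $A\in\cA$ the series $\sum_n\Omega^{(n)}(A)$ is Borel summable to $\Omega_{\beta,Q}(A)$.
More precisely, its Borel transform is entire and
\begin{equation}\label{borel}
\Omega_{\beta,Q}(A)=\int_0^\infty e^{-r}\sum_{n\ge0}\frac{r^n}{n!}\,\Omega^{(n)}(A)\,\dd r
=\sum_{n\ge0}\frac1{(p+1)^{n+1}}\sum_{l=0}^n\binom nl p^{\,n-l}\,\Omega^{(l)}(A)
\end{equation}
for every $p\ge0$ with $\rho<2(p+1)$.
The integral converges absolutely and the last series converges geometrically.
\item[(ii)] If $\rho<2$, then $\sum_n\Omega^{(n)}(A)$ itself converges geometrically to $\Omega_{\beta,Q}(A)$, uniformly over the spatial translates of any $A\in\cA$.
\item[(iii)] If $\rho>2$, there are linear fields $F,G$ such that $\Omega^{(n)}(A)$ is unbounded as $n$ ranges over $\mathbb N$ and $A$ over the spatial translates of $F\star G$.
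If $q^{ab}$ is constant outside a compact set, $F$ and $G$ can be chosen so that the single sequence $\Omega^{(n)}(F\star G)$ is unbounded.
\item[(iv)] If $\rho=2$ and $q^{ab}=0$, the series converges on all products of two linear fields if and only if the supremum in \eqref{B} is not attained.
\end{enumerate}
\end{theorem}

\begin{remark}
\textit{(a)} The second statement in (iii) covers all interactions with a space cut-off, all translation invariant ones, and all those with $q^{ab}=0$.
\textit{(b)} At the threshold $\rho=2$ we do not decide ordinary convergence beyond (iv).
Nor do we treat marginally stable interactions, such as the mass shift with $m^2+\lambda m_0^2=0$.
\end{remark}

\subsection{Preliminary observations}
Let $\cR$ be the set of operators which are bounded from $H^{-s}$ to $H^s$ for every $s$.
We write $\equiv$ for equality modulo $\cR$.
Let $\Psi^r$ consist of the sums of an element of $\cR$ and a classical pseudodifferential operator of order $r$ on $\R^3$, with symbol estimates uniform in $\bx$.
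Besides the symbolic calculus and G\aa rding's inequality, we use Egorov's theorem in the following form, see \cite[Chap.~VIII]{Ta81} and \cite[Sec.~5]{GOW17}.

\emph{Let $d(t)\in\Psi^1$ be scalar and smooth in $t$, with real elliptic principal symbol.
Let $\Phi_t$ be the Hamiltonian flow of this symbol from $t_0$ to $t$, and let $\dot U=-id\,U$, $U(t_0)=1$.
Then $U(t)^{\pm1}$ is bounded on every $H^s$.
If $P\in\Psi^r$ has principal symbol $\varsigma$, then $U(t)^{-1}PU(t)\in\Psi^r$ has principal symbol $\varsigma\circ\Phi_t$.}

\subsubsection{The generator $K$}
\begin{lemma}\label{gen}
On the real free solution with data $y$ at time $t_0$ one has $K=\frac12\la y,By\ra$, up to a constant.
Moreover,
\begin{equation}\label{reg}
B\in\Psi^0,\qquad \Pi_\pm B\Pi_\mp\in\cR .
\end{equation}
The principal symbols $\kappa_\pm(\bx,k)$ of the two diagonal blocks of $1+B$ are real.
They are equal to $1$ if $q^{ab}=0$.
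They do not depend on $\bx$ for large $|\bx|$ if $q^{ab}$ is constant outside a compact set.
\end{lemma}
\begin{proof}
Along $y(t)=S(t)y$, the derivative of the energy $\frac12\la y(t),N(t)y(t)\ra$ is $\frac12\la y(t),\dot N(t)y(t)\ra$.
By the Legendre transformation this is minus the explicit time derivative of the Lagrangian.
Its integral over time is therefore $Q\{\dot\chi\}$ evaluated on the interacting solution, which proves the first claim.

We have $\epsilon\in\Psi^1$ and $N(t)\in\Psi^0$.
For $m=0$ this holds because each factor $\epsilon^{-1}$ in $N(t)-1$ stands next to a derivative or to a compactly supported function, and the low-momentum part of either product lies in $\cR$.
By admissibility the principal symbol $n$ of $N(t)$ is uniformly positive definite.
So the principal symbol $|k|\sigma n$ of $DN(t)$ has two real eigenvalues $\varpi_\pm$, with $\pm\varpi_\pm\ge c|k|$ for some $c>0$.
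Its eigenvectors satisfy $\pm\la v_\pm,\sigma v_\pm\ra\ge c|v_\pm|^2$.
Hence we can normalize them by $\la e_\pm,v_\pm\ra=1$, and they form a basis, uniformly in $(t,\bx,k)$.

Following \cite{Ta75}, we construct columns $T_\pm(t)\in\Psi^0$ and scalars $d_\pm(t)\in\Psi^1$ such that
\begin{equation}\label{dec}
i\dot T_\pm-DN(t)T_\pm+T_\pm d_\pm\equiv0 .
\end{equation}
Let Op denote quantization with a cut-off at small $k$.
We start from $T_\pm=e_\pm+\mathrm{Op}(v_\pm-e_\pm)$ and $d_\pm=\pm\epsilon+\mathrm{Op}(\varpi_\pm\mp|k|)$, for which the left-hand side of \eqref{dec} lies in $\Psi^0$.
Suppose that it lies in $\Psi^{-j}$, with principal symbol $\alpha v_\pm+\gamma v_\mp$.
Adding $-\mathrm{Op}(\alpha)$ to $d_\pm$ and $\mathrm{Op}\big(\gamma(\varpi_\mp-\varpi_\pm)^{-1}v_\mp\big)$ to $T_\pm$ moves it into $\Psi^{-j-1}$.
Asymptotic summation gives \eqref{dec}.
The construction is local in time, so $T_\pm(t_0)=e_\pm$ and $\dot T_\pm(0)=0$.

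In the basis $e_\pm$, put $T=(T_+,T_-)$ and $d=\mathrm{diag}(d_+,d_-)$, and let $\dot U=-id\,U$, $U(t_0)=1$.
By \eqref{dec} the derivative of $S(t)^{-1}T(t)U(t)$ lies in $\cR$.
Thus at $t=0$ we have $S\equiv TU$, and \eqref{dec} gives $DN_QT\equiv Td$.
Using \eqref{sympl},
\[
D(1+B)=S^{-1}DN_QS\equiv S^{-1}Td\,U\equiv U^{-1}d\,U .
\]
The right-hand side is diagonal, and it belongs to $\Psi^1$ by Egorov's theorem.
Multiplying by a diagonal parametrix of $D$ we obtain \eqref{reg}, with
$\kappa_\pm=|\varpi_\pm|_{t=0}\circ\Phi_0^\pm/|k|$, where $\Phi^\pm_t$ is the flow of $\varpi_\pm$.
The last two claims follow, because $\varpi_\pm$ depends only on $\chi q^{ab}$ and the flows have bounded speed.
\end{proof}

\subsubsection{Expansion in Matsubara frequencies}
Consider the open vertical strip
\[
\Sigma:=\{z\in\mathbb C\,|\ 1+(\operatorname{Re}z)B\ge\delta\ \text{ for some }\delta>0\},
\]
which contains the disc $|z|<\|B\|^{-1}$.
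For $z\in\Sigma$ and $\nu\in\frac{2\pi}\beta\mathbb Z$ we define
\begin{equation}\label{W}
R_\nu(z):=(1+zB-i\nu D^{-1})^{-1},\qquad R_\nu:=R_\nu(0),\qquad W(z):=\frac1\beta\sum_\nu\big(R_\nu(z)-R_\nu\big),
\end{equation}
where $R_0(z)=(1+zB)^{-1}$.
The inverse exists and has norm at most $1/\delta$, since we are inverting a bounded perturbation of a skew-adjoint operator whose real part is at least $\delta$.
One has $R_\nu=\int_0^\beta e^{i\nu u}C(u)\,\dd u$, which equals $D(D-i\nu)^{-1}$, and
\begin{equation}\label{res}
R_\nu(z)-R_\nu=R_\nu\big[-zB+z^2BR_\nu(z)B\big]R_\nu .
\end{equation}

\begin{lemma}\label{smooth}
For every $s$, the map $z\mapsto W(z)$ is holomorphic on $\Sigma$ with values in the bounded operators from $\cH^{-s}$ to $\cH^s$.
\end{lemma}
\begin{proof}
All constants below are uniform in $\nu$ and locally uniform in $z$.
By \eqref{reg} the iterated commutators of $B$ with $D$ are bounded, so $B_t:=e^{itD}Be^{-itD}$ is smooth in norm.
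Differentiating $e^{itD}R_\nu(z)e^{-itD}=(1+zB_t-i\nu D^{-1})^{-1}$, we see that the iterated commutators of $R_\nu(z)$ with $D$ are uniformly bounded.
Hence $R_\nu(z)$ is uniformly bounded on $\cH^s$ for $s\in\mathbb N$, and for all real $s$ by duality and interpolation.
Since $\|R_\nu g\|_s\le C(1+|\nu|)^{-1}\|g\|_{s+1}$, equation \eqref{res} gives
\begin{equation}\label{loss}
\|(R_\nu(z)-R_\nu)g\|_s\le C(1+\nu^2)^{-1}\|g\|_{s+2}.
\end{equation}
So $W(z)\colon\cH^{s+2}\to\cH^s$ is holomorphic.
It remains to bound it, locally uniformly, from any $\cH^{-s_0}$ to any $\cH^s$.

For $g\in\bigcap_s\cH^s$ and $0\le u\le\beta$, let
\[
y(u):=C(u)g+\frac1\beta\sum_\nu e^{-i\nu u}(R_\nu(z)-R_\nu)g .
\]
This function is continuous in every $\cH^s$, and $\|y(u)\|_{-s_0-2}\le C\|g\|_{-s_0}$.
Its Fourier coefficients are $R_\nu(z)g$, and $(D(1+zB)-i\nu)R_\nu(z)g=Dg$.
Therefore
\[
y'=-D(1+zB)y\quad\text{on }(0,\beta),\qquad y(0)-y(\beta)=Dg .
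\]
The component $v:=\Pi_+y$ solves $v'=-\epsilon\Pi_+(1+zB)v-z\epsilon\Pi_+B\Pi_-y$.
By \eqref{reg} the last term is bounded in every $\cH^s$ by $C\|g\|_{-s_0}$.
The principal symbol of $\epsilon\Pi_+(1+zB)\Pi_+$ has real part at least $\delta|k|$.
G\aa rding's inequality then gives
\[
\frac{\dd}{\dd u}\|v\|_s^2+\delta\|v\|_{s+1/2}^2\le C\|v\|_s^2+C\|g\|_{-s_0}^2 .
\]
For $j=0,1,\dots$ we take $s=\mathsf s_j:=-s_0-2+j/2$, multiply by $u^{j+1}$ and integrate:
\[
\beta^{j+1}\|v(\beta)\|_{\mathsf s_j}^2+\delta\int_0^\beta u^{j+1}\|v\|_{\mathsf s_{j+1}}^2\dd u\le C\int_0^\beta u^j\|v\|_{\mathsf s_j}^2\dd u+C\|g\|_{-s_0}^2 .
\]
By induction on $j$, we get $\|\Pi_+y(\beta)\|_s\le C\|g\|_{-s_0}$ for every $s$.
The same argument in the variable $\beta-u$ bounds $\Pi_-y(0)$.
Finally,
\[
\big(C(0)+W(z)\big)g=y(0)=\Pi_+Dg+\Pi_+y(\beta)+\Pi_-y(0),
\]
and $C(0)-\Pi_+D=\epsilon(e^{\beta\epsilon}-1)^{-1}\in\cR$.
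\end{proof}

It follows that $w_z(x,x'):=\la\eta_x,W(z)\eta_{x'}\ra$ is a smooth bisolution of the free equation.
It is holomorphic in $z$, and its derivatives are bounded on $M^2$, locally uniformly in $z$.
It is symmetric, because the transpose of $R_\nu(z)$ is $R_{-\nu}(z)$.
For $A\in\cA$ we set
\begin{equation}\label{Oz}
\Omega_z(A):=\Big[\exp\Big(\frac12\Big\la w_z,\frac{\delta^2}{\delta\phi^2}\Big\ra\Big)A\Big](0).
\end{equation}
This is a finite sum, so it is holomorphic on $\Sigma$.
It is the quasi-free functional with two-point function $\omega_\beta+w_z$.

\begin{lemma}\label{graphs}
The integrals \eqref{series} converge absolutely, and $\Omega^{(n)}(A)$ is the $n$-th Taylor coefficient of $\Omega_z(A)$ at $z=0$.
\end{lemma}
\begin{proof}
Extend $C$ from $(0,\beta)$ to a $\beta$-periodic function.
Since the transpose of $C(u)$ is $C(-u)$, an edge from a vertex at $u$ to one at $u'$ carries $C(u'-u)$, whichever of the two is larger.
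The integral over the simplex is then $1/n!$ times the integral over $[0,\beta]^n$.

Each vertex $K$ has two legs, and no edge joins a vertex to itself.
So a connected graph is a union of chains of vertices $K$ which begin and end at $A$.
The edges are free bisolutions, so by Lemma \ref{gen} each vertex contributes $B$; the two ways of attaching its legs cancel the factor $\frac12$.
A chain with $l\ge1$ vertices thus has the kernel $\la\eta_x,X\eta_{x'}\ra$, where
\[
X=C(u_1)\,B\,C(u_2-u_1)\,B\cdots B\,C(-u_l).
\]

We claim that $X$ is bounded in $\cR$, uniformly in $u$.
Insert $\Pi_++\Pi_-$ next to each factor $C$.
All factors are of finite order, uniformly in $u$, so the terms in which the sign changes are handled by \eqref{reg}.
Represent the $l+1$ arguments of $C$ by numbers $\upsilon_j\in(0,\beta)$.
Their sum is a multiple of $\beta$, whence $\sum\upsilon_j\ge\beta$ and $\sum(\beta-\upsilon_j)\ge\beta$.
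Now $C(\upsilon)\Pi_+$ contains the factor $e^{-\upsilon\epsilon}$, and $C(\upsilon)\Pi_-$ contains $e^{-(\beta-\upsilon)\epsilon}$.
So each of the two remaining terms contains a factor $e^{-\beta\epsilon/(l+1)}$.
This proves the claim, and with it the absolute convergence.

The integral of $X$ over $[0,\beta]^l$ is a periodic convolution evaluated at $0$.
Therefore
\[
(-1)^l\int_{[0,\beta]^l}X\,\dd u=\frac{(-1)^l}\beta\sum_\nu R_\nu(BR_\nu)^l=:W_l ,
\]
where the sum converges absolutely as a form on $\cH^1$.
By the Neumann series, $W_l$ is the $l$-th Taylor coefficient of $W(z)$.

Fix a pairing of the legs of $A$ and the lengths of the chains joining the pairs.
There are $n!$ ways to place the $n$ labelled vertices on these chains, which cancels the factor $1/n!$.
The sum over pairings and lengths is the coefficient of $z^n$ in \eqref{Oz}.
\end{proof}

\begin{lemma}\label{real}
For real $z\in\Sigma$ one has $C(0)+W(z)=C[1+zB]$.
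If $Q\{\chi\}$ is stable, then $\Sigma$ contains the strip $0\le\operatorname{Re}z\le1$ and $\Omega_z|_{z=1}=\Omega_{\beta,Q}$.
\end{lemma}
\begin{proof}
Let $P$ be bounded with a positive lower bound.
Then $\tilde D:=P^{1/2}DP^{1/2}$ is self-adjoint, and
$(P-i\nu D^{-1})^{-1}=P^{-1/2}(1-i\nu\tilde D^{-1})^{-1}P^{-1/2}$.
Since
\[
\frac1\beta\sum_\nu\frac{\xi^2}{\xi^2+\nu^2}=\frac\xi2\coth\frac{\beta\xi}2=\Theta(\xi)-\frac\xi2,
\]
the spectral theorem gives, in the sense of forms on $\cH^1$,
\begin{equation}\label{mats}
C[P]=\frac D2+\lim_{J\to\infty}\frac1\beta\sum_{|\nu|\le J}(P-i\nu D^{-1})^{-1}.
\end{equation}
The first claim follows by taking $P=1+zB$ and $P=1$.

In the stable case $1+B=S^*N_QS$ has a positive lower bound, and so does every convex combination of $1$ and $1+B$.
By \eqref{sympl}, $S^*D^{-1}S=D^{-1}$, whence $SR_\nu(1)S^*=(N_Q-i\nu D^{-1})^{-1}$.
Now \eqref{mats} yields $S\,C[1+B]\,S^*=C[N_Q]$, which is \eqref{KMS}.
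\end{proof}

\subsubsection{The singularity at the edge of the strip}
The next statement does not require stability.
\begin{proposition}\label{div}
If $\|B\|>1$, the conclusions of Theorem \ref{main}(iii) hold.
\end{proposition}
\begin{proof}
Choose $z_0=\pm\|B\|^{-1}$ so that $P_0:=1+z_0B\ge0$ has $0$ in its spectrum.
Then $|z_0|<1$ and $z_0\in\partial\Sigma$.
The principal symbols of the blocks of $P_0$ are $\kappa_\pm^0=1+z_0(\kappa_\pm-1)\ge0$.
Since $B$ is real, $\kappa^0_-(\bx,k)=\kappa^0_+(\bx,-k)$.

Suppose that for all $f,g\in\cL$ the numbers $\la f,W_ng\ra=\Omega^{(n)}(Y(f)^*\star Y(g))$, $n\ge1$, are bounded.
Then $\la f,W(z)g\ra$ extends holomorphically to the unit disc.
We distinguish two cases.

\smallskip
\emph{Case 1: $\delta:=\inf\kappa_+^0>0$.}
Let $\nu\ne0$, let $y$ be a unit vector in the domain of $D^{-1}$, and put $\theta:=\|(P_0-i\nu D^{-1})y\|$.
Taking real parts we get $\la y,P_0y\ra\le\theta$, and so $\|P_0y\|\le C\theta^{1/2}$.
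Hence
\[
\|y\|_{-1}\le C\|D^{-1}y\|\le C(\theta+\theta^{1/2}),
\]
with $C$ independent of $\nu$.
G\aa rding's inequality $\la y,P_0y\ra\ge\delta/2-C\|y\|_{-1}^2$ now forces $\theta\ge\theta_0$, for some $\theta_0>0$ independent of $y$ and $\nu$.
The same bound holds for the adjoint.
Thus the operators $R_\nu(z)$ with $\nu\neq0$ are holomorphic and uniformly bounded on a small disc $\cU$ centred at $z_0$.
By \eqref{res},
\begin{equation}\label{nonzero}
\sum_{\nu\ne0}\la f,(R_\nu(z)-R_\nu)g\ra\quad\text{is holomorphic on }\Sigma\cup\cU .
\end{equation}

We may assume that $\cU$ lies in the unit disc and avoids $0$.
Subtracting \eqref{nonzero}, we find that the term with $\nu=0$,
\[
\la f,(1+zB)^{-1}f\ra=\int\frac{\dd\mu_f(b)}{1+zb},
\]
extends holomorphically from $\cU\cap\Sigma$ to $\cU$.
Here $\mu_f$ is the spectral measure of $B$.
The extension agrees with the integral on both halves of $\cU\setminus\R$.
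By Stieltjes inversion, $\mu_f$ vanishes on a neighbourhood of $-1/z_0$ which does not depend on $f$.
Since $\cL$ is dense, $-1/z_0\notin\operatorname{spec}B$, a contradiction.

\smallskip
\emph{Case 2: $\inf\kappa^0_+=0$.}
For large $\Lambda$ choose $(\bx_\Lambda,k_\Lambda)$ with $|k_\Lambda|=\Lambda$ and $\kappa^0_+(\bx_\Lambda,k_\Lambda)\le1/\Lambda$.
If $q^{ab}$ is constant outside a compact set, the infimum is attained by Lemma \ref{gen}, and we take $\bx_\Lambda$ constant.
Otherwise we assume, as we may, that $\la f,W_ng\ra$ is also bounded under simultaneous translations of $f$ and $g$.
In both situations the uniform boundedness principle gives, for each radius, constants $C$ and $s$ such that
\begin{equation}\label{baire}
|\la f,W_ng\ra|\le C\|f\|_s\|g\|_s
\end{equation}
for all $n$, all $\Lambda$, and all $f,g\in\cL$ supported in the ball of that radius around $\bx_\Lambda$.

Fix $\psi\in C_c^\infty(\R^3)$ with unit $L^2$ norm, and put
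\[
\psi_\Lambda(\bx):=\Lambda^{3/4}\psi\big(\Lambda^{1/2}(\bx-\bx_\Lambda)\big)e^{ik_\Lambda\cdot\bx},\qquad
f:=2^{-1/2}\big(\Lambda\epsilon^{-1}\psi_\Lambda,-i\psi_\Lambda\big)\in\cL .
\]
The Fourier transform of $\psi_\Lambda$ is a Schwartz function of $\Lambda^{-1/2}(k-k_\Lambda)$, up to a phase and the normalization.
Hence $\|f\|_s=O(\Lambda^s)$ for all real $s$ and, in $\cH$,
\begin{equation}\label{packet}
f=\psi_\Lambda e_++O(\Lambda^{-1/2}),\qquad Df=\Lambda\psi_\Lambda e_++O(\Lambda^{1/2}).
\end{equation}
A non-negative function with bounded second derivatives has a gradient bounded by a multiple of its square root.
So the full symbol of the upper block of $P_0$ is $O\big(\Lambda^{-1}+|\bx-\bx_\Lambda|^2+\Lambda^{-2}|k-k_\Lambda|^2\big)$.
Integrating it against $|\psi_\Lambda(\bx)||\hat\psi_\Lambda(k)|$, we obtain $\|P_0^{1/2}\psi_\Lambda e_+\|^2=O(\Lambda^{-1})$.
Together with \eqref{packet} this gives
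\begin{equation}\label{soft}
\|P_0^{1/2}Df\|+\|P_0^{1/2}\Pi_+Df\|=O(\Lambda^{1/2}).
\end{equation}

Let $g$ be one of $f$, $Df$, $BDf$.
These vectors lie in $\cL$ and are supported within a fixed distance of $\bx_\Lambda$.
Choose $r\in(|z_0|,1)$.
On the circle $|z|=r$ the function $\la f,W(z)g\ra$ is polynomially bounded in $\Lambda$, by \eqref{baire}.
On the circle $|z|=|z_0|/2$ it is $O(\Lambda^{-j})$ for every $j$, by Lemma \ref{smooth}.
By Hadamard's three circles theorem it is $o(1)$ at $z=z_0$.
Write $C_z:=C(0)+W(z)$.
Since $C(0)\equiv\Pi_+D$, we conclude from \eqref{packet} and \eqref{soft} that
\begin{equation}\label{three}
\la f,C_{z_0}f\ra=\Lambda+O(\Lambda^{1/2}),\qquad \la f,(C_{z_0}-D)f\ra=O(1),\qquad \la f,C_{z_0}P_0Df\ra=O(\Lambda).
\end{equation}

For real $z\in\Sigma$ put $P=1+zB$, so that $C_z=C[P]$ by Lemma \ref{real}.
Let $\mu$ be $\Theta$ times the spectral measure of $P^{1/2}DP^{1/2}$ in the vector $P^{-1/2}f$.
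It is a positive measure and, because $e^{-\beta\xi}\Theta(\xi)=\Theta(\xi)-\xi$,
\[
\int\dd\mu=\la f,C_zf\ra,\qquad\int e^{-\beta\xi}\dd\mu=\la f,(C_z-D)f\ra,\qquad\int\xi\,\dd\mu=\la f,C_zPDf\ra .
\]
Jensen's inequality gives the energy--entropy bound
\[
\frac{\la f,(C_z-D)f\ra}{\la f,C_zf\ra}\ge\exp\Big(-\beta\,\frac{\la f,C_zPDf\ra}{\la f,C_zf\ra}\Big).
\]
By continuity it also holds at $z=z_0$.
There, by \eqref{three}, the left-hand side tends to $0$ as $\Lambda\to\infty$, while the right-hand side stays away from $0$.
This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
By Lemmas \ref{smooth}--\ref{real}, the function $\Omega_z(A)$ is holomorphic on $\Sigma\supset\{0\le\operatorname{Re}z\le1\}$.
Its Taylor coefficients at $0$ are $\Omega^{(n)}(A)$, and its value at $1$ is $\Omega_{\beta,Q}(A)$.
On compact subsets of $\Sigma$ it is bounded uniformly over the translates of $A$.

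\emph{(i) and (ii).}
We follow the classical arguments for the Borel and Euler methods \cite{Ha49}.
Let $\Gamma\subset\Sigma$ be a circle with centre $\frac12$ and radius slightly larger than $\frac12$.
Then
\[
\sum_{n\ge0}\frac{r^n}{n!}\,\Omega^{(n)}(A)=\frac1{2\pi i}\oint_\Gamma\Omega_z(A)\,e^{r/z}\,\frac{\dd z}z .
\]
Since $\max_\Gamma\operatorname{Re}(1/z)<1$, we can integrate against $e^{-r}$ under the contour integral.
The result is $\frac1{2\pi i}\oint_\Gamma\Omega_z(A)(z-1)^{-1}\dd z=\Omega_{\beta,Q}(A)$.

The map $\zeta\mapsto z=\zeta/(p+1-p\zeta)$ sends the closed unit disc onto the closed disc with diameter $[-(2p+1)^{-1},1]$.
If $\rho<2(p+1)$, then $B\le\rho-1<2p+1$, and this disc lies in $\Sigma$.
Hence $(p+1-p\zeta)^{-1}\Omega_z(A)$ is holomorphic on a neighbourhood of $|\zeta|\le1$.
Its Taylor series at $\zeta=1$ is the last expression in \eqref{borel}.
Taking $p=0$ we obtain (ii).

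\emph{(iii).} This is Proposition \ref{div}, since $\|B\|\ge\rho-1$.

\emph{(iv).}
Now $\|B\|=1$, $z_0=-1$ and $\kappa_\pm^0=1$.
The closed unit disc, with the point $-1$ removed, lies in $\Sigma$.
The derivation of \eqref{nonzero} applies unchanged, so the contribution of the non-zero frequencies is holomorphic near the closed unit disc.
Its Taylor series therefore converges at $z=1$.
The contribution of $\nu=0$ is $\beta^{-1}\sum_{n\geq 1}\la f,(-B)^ng\ra$, and
\[
\sum_{n<J}(-B)^n=\big(1-(-B)^J\big)(1+B)^{-1}.
\]
As $1+B$ has a positive lower bound, this converges strongly if $1$ is not an eigenvalue of $B$.
If $1$ is an eigenvalue, choose $f=g\in\cL$ not orthogonal to its eigenspace; then the terms do not tend to zero.
Finally, $1$ is an eigenvalue of $B$ exactly when the supremum in \eqref{B} is attained.
\end{proof}

\section{Adiabatic limit}\label{adiabatic}
\subsection{Space cut-off and the massless case}
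Let $h_j\in C_c^\infty(\R^3)$ satisfy $0\le h_j\le1$ and $h_j=1$ for $|\bx|\le j$, with derivatives bounded uniformly in $j$.
Let $Q_j$ be obtained from \eqref{Q} by multiplying the coefficients by $h_j$.
The objects associated with $Q_j$ carry an index $j$.
An interacting observable localized in a bounded region does not depend on $j$ once $j$ is large, so we may keep $A\in\cA$ fixed.

\begin{proposition}\label{hlim}
\begin{enumerate}
\item[(a)] Let $m>0$ and let $Q\{\chi\}$ be admissible.
Then $\Omega_j^{(n)}(A)\to\Omega^{(n)}(A)$ for every $n$ and $A\in\cA$.
If the $Q_j$ are stable with a common $\delta$, the Borel sums converge to $\Omega_{\beta,Q}(A)$.
\item[(b)] Let $m=0$, $q^{ab}=0$, $q^a=0$ and $\inf q>0$.
Then each $Q_j$ is stable.
For every $A\in\cA$, the Borel sums of $\sum_n\Omega^{(n)}_j(A)$ converge to the expectation value of $A$ in the quasi-free KMS state of $\partial_t^2-\Delta+q$.
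\end{enumerate}
\end{proposition}
\begin{proof}
(a) By convexity the $Q_j$ are admissible, with uniform constants.
The estimates in Lemma \ref{gen} depend only on these constants and on bounds for the derivatives of the coefficients.
So \eqref{reg} holds uniformly in $j$.
For $y\in D\cL$, finite speed of propagation gives $B_jy=By$ when $j$ is large.
Hence $B_j\to B$ strongly.

Suppose that $1+(\operatorname{Re}z)B_j$ has a positive lower bound independent of $j$.
This is so for small $|z|$, and for $z=1$ under uniform stability.
Then $R_{\nu,j}(z)\to R_\nu(z)$ strongly, and \eqref{res} shows that $W_j(z)\to W(z)$ weakly on $\cH^1$.
By the proof of Lemma \ref{smooth}, the $W_j(z)$ are bounded in $\cR$.
It follows that $w_{z,j}\to w_z$ in $C^\infty(M^2)$, and thus $\Omega_{z,j}(A)\to\Omega_z(A)$.
Cauchy's formula on a small circle gives the first claim, and $z=1$ gives the second.

(b) The operators $\mathsf c_j:=-\Delta+h_jq$ satisfy $\mathsf c_j\ge-\Delta$, so the $Q_j$ are stable.
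By Theorem \ref{main}, the Borel sums are the states $\Omega_{\beta,Q_j}$.
Put $\mathsf c_\infty:=-\Delta+q$.
For $j\le\infty$, let $G_j$ be the kernel of $(-\partial_u^2+\mathsf c_j)^{-1}$ on $(\R/\beta\mathbb Z)\times\R^3$.

For a test function $f$ and finite $j$, the function $v_j:=G_jf$ satisfies, by Hardy's inequality,
\[
\|\partial_uv_j\|^2+\|\nabla v_j\|^2+\int h_jq|v_j|^2=\la f,v_j\ra\le C_f\|\nabla v_j\| .
\]
So $v_j$ is bounded in $H^1_{\rm loc}$.
Since $\inf q>0$, each weak limit point lies in $H^1$.
It solves $(-\partial_u^2+\mathsf c_\infty)v=f$, and therefore it equals $G_\infty f$.
Hence $G_j-G_\infty\to0$ in the sense of distributions.
On the set $|\bx|,|\bx'|<j$ this difference is annihilated by the elliptic operator $-\partial_u^2+\mathsf c_\infty$ in each of its two variables.
By elliptic regularity it tends to zero in $C^\infty$ on compact sets.

In the KMS state of $\partial_t^2+\mathsf c_j$, the time-zero correlation of $\phi$ with $\phi$ is
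\[
\tfrac12\,\mathsf c_j^{-1/2}\coth\big(\beta\mathsf c_j^{1/2}/2\big)=G_j|_{u=u'} .
\]
That of $\pi$ with $\pi$ is obtained from it by applying $\mathsf c_j$, and the mixed ones do not depend on $j$.
So the Cauchy data of the difference between the $j$-th and the limiting two-point function tend to zero in $C^\infty$ on compact sets.
By finite speed of propagation, on any compact subset of $M^2$ and for large $j$, the corresponding difference for the free field is obtained from these data by solving hyperbolic equations which do not depend on $j$.
It therefore tends to zero in $C^\infty$.
This gives convergence on all of $\cA$.
\end{proof}

\subsection{The mass shift}
We finally take $q=\lambda m_0^2$ and all other coefficients zero, which is the case of \cite{Dr19}.
We put $\epsilon_\lambda:=(\epsilon^2+\lambda m_0^2)^{1/2}$ and $\chi_\mu(t):=\chi(t/\mu)$.
In (a)--(c) below, convergence is meant on all of $\cA$, and divergence on some product of two linear fields.

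\begin{corollary}\label{mass}
Let $m>0$ and $\ell:=\lambda m_0^2/m^2>-1$.
For every $\chi$, the series \eqref{series} is Borel summable to the KMS state with squared mass $m^2+\lambda m_0^2$.
Moreover:
\begin{enumerate}
\item[(a)] if $\ell\le1$, it converges for every non-decreasing $\chi$;
\item[(b)] if $1<\ell<3$ and $\chi$ is non-decreasing, the series for $\chi_\mu$ converges for large $\mu$ and diverges for small $\mu$;
\item[(c)] if $\ell>3$, it diverges for every $\chi$;
\item[(d)] if $\chi$ is non-decreasing, each term of the two-point function of the interacting field at positive times has a limit as $\mu\to\infty$.
The series of these limits converges for all test functions if and only if $\ell\le3$.
It is Borel summable to the KMS two-point function for every $\ell>-1$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first claim is Theorem \ref{main}(i).
All the operators involved are now real $2\times2$ matrices depending continuously on $k$, with $N_Q=\mathrm{diag}(\epsilon_\lambda^2/\epsilon^2,1)$ and $\det S=1$.
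Thus
\begin{equation}\label{det}
\det(1+B(k))=\epsilon_\lambda(k)^2/\epsilon(k)^2 .
\end{equation}
At $k=0$ this gives $\rho\ge\sqrt{1+\ell}$, and (c) follows.

Let $\chi$ be non-decreasing.
A mode solves $\ddot\phi+\varpi^2\phi=0$, where $\varpi^2=\epsilon^2+\lambda m_0^2\chi$.
Its energy $E=\frac12(\dot\phi^2+\varpi^2\phi^2)$ obeys $\dot E=\varpi\dot\varpi\phi^2$.
If $\ell\le0$ the energy does not increase, and $\rho\le1$.
If $\ell>0$ then $\dot E\le2(\dot\varpi/\varpi)E$, and equality cannot hold throughout, because $\dot\phi$ does not vanish on an interval.
So $\|1+B(k)\|<\epsilon_\lambda(k)^2/\epsilon(k)^2$ for every $k$.
The right-hand side decreases from $1+\ell$ to $1$ as $|k|$ grows.
By continuity $\rho<1+\ell$, which proves (a).

For $\chi_\mu$ we take the data of the free field at time $\mu t_0$.
As $\mu\to0$ we have $S\to1$ for each $k$, whence $\liminf\rho\ge1+\ell$.
For large $\mu$ we use the adiabatic invariant $I:=E/\varpi$, which satisfies $|\phi\dot\phi|\le I$ and
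\[
\frac{\dd}{\dd t}\Big(I+\frac{\dot\varpi}{2\varpi^2}\,\phi\dot\phi\Big)=\phi\dot\phi\,\frac{\dd}{\dd t}\frac{\dot\varpi}{2\varpi^2}.
\]
Uniformly in $k$, the function $\dot\varpi/\varpi^2$ is $O(\mu^{-1})$ and its derivative is $O(\mu^{-2})$.
Both vanish outside an interval of length $O(\mu)$.
By Gr\"onwall's inequality, $I$ changes by a factor $1+O(\mu^{-1})$.
In other words,
\begin{equation}\label{Binf}
\|B_\mu-B_\infty\|=O(\mu^{-1}),\qquad B_\infty:=\epsilon_\lambda/\epsilon-1 .
\end{equation}
For $\ell>0$ it follows that $\rho\to\sqrt{1+\ell}$ as $\mu\to\infty$, and (b) is proved.

For (d), the term of order $n\ge1$ is $\la f,S_\mu W_{n,\mu}S_\mu^*g\ra$.
By \eqref{Binf}, $S_\mu$ is bounded and $S_\mu S_\mu^*\to(\epsilon_\lambda/\epsilon)N_Q^{-1}$, uniformly in $k$.
Moreover $W_{n,\mu}\to W_{n,\infty}$ in the norm of forms on $\cH^1$, where $W_{n,\infty}$ is built from $B_\infty$ and is a scalar function of $k$.
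So the term converges to $\la\tilde f,W_{n,\infty}\tilde g\ra$, with $\tilde f:=(\epsilon_\lambda/\epsilon)^{1/2}N_Q^{-1/2}f$.
The term of order zero converges as well, since $C(0)-D/2$ is scalar and $S_\mu DS_\mu^*=D$.
By \eqref{mats}, the generating function of the limits is the form
\[
\frac D2+\frac{\epsilon_\lambda}2\,N_Q^{-1}\coth\Big(\frac\beta2\big[\epsilon+z(\epsilon_\lambda-\epsilon)\big]\Big).
\]
Its Taylor series is the one found in \cite{Dr19}, and its value at $z=1$ is $C[N_Q]$.

The operator $B_\infty$ satisfies \eqref{reg} with $\kappa_\pm=1$, and the vectors $\tilde f$ are dense.
So the proof of Theorem \ref{main} applies to it, with only Case 1 of Proposition \ref{div} occurring.
The operator $1+B_\infty$ has a positive lower bound, the top of its spectrum is $\max\{1,\sqrt{1+\ell}\}$, and $2$ is not an eigenvalue.
This gives (d).
\end{proof}

\begin{remark}
\textit{(a)} For $m>0$ and $\ell<-1$ the operator $1+B$ has negative spectrum.
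By Proposition \ref{div} the series then diverges for every $\chi$.

\textit{(b)} For $m=0$ and $\lambda m_0^2>0$, Proposition \ref{hlim}(b) yields the KMS state with squared mass $\lambda m_0^2$, despite the infrared divergences found in \cite{Dr19}.
Ordinary summation cannot replace Borel summation here.
Indeed \eqref{det} is unbounded as $k\to0$, so there are data in $C_c^\infty$ whose energy grows by an arbitrarily large factor.
By finite speed of propagation, the factor is the same for $Q_j$ when $j$ is large.
Hence $\rho_j\to\infty$, and Theorem \ref{main}(iii) applies to all large $j$.
\end{remark}

\end{document}
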